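# Slow decorrelation to second order for polynuclear growth with general initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari proved that the centred height of the polynuclear growth (PNG) droplet changes by $o(T^{1/3})$ between times $T$ and $T+T^\tau$, $\tau<1$, along a characteristic. We determine the law of this change, and of the whole surrounding space-time field, to second order. The expansion holds in total variation, for every time lag $1\le r\le T$ and for general initial data. Its error is $O((r/T)^{1-\eta})$ for every $\eta>0$. For droplet and flat growth, the distance to stationarity is exactly of order $(r/T)^{2/3}$. We also obtain the first correction to the Baik–Rains variance for short-time increments of the KPZ fixed point.

## 1. Introduction

### 1.1 The model

Nucleations form a Poisson process of intensity 2 in $\mathbb R\times(0,\infty)$. Let $L(p,q)$ be the largest number of nucleations on a path of speed at most 1 from $p$ to $q$. For upper semicontinuous $h_0:\mathbb R\to\mathbb Z\cup\{-\infty\}$, the PNG height is
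$$h(x,t)=\max_{|y-x|\le t}\{h_0(y)+L((y,0),(x,t))\}.$$
The *droplet* has $h_0(0)=0$ and $h_0=-\infty$ elsewhere. *Flat* PNG has $h_0\equiv0$. The *stationary* process $h^\theta$ starts from the two-sided random walk $f^\theta$ with $f^\theta(0)=0$, up-steps at rate $e^\theta$ and down-steps at rate $e^{-\theta}$.

Throughout,
$$1\le r\le T,\qquad N=T^{1/3},\qquad n=r^{1/3},\qquad \varepsilon=r/T,\qquad B_r=[-n^2,n^2]\times[0,r].$$

### 1.2 Previous results

Ferrari [F] proved for the droplet that, for each $\tau<1$, there is $\lambda<1/3$ with
$$\mathbb P\big(|h(0,T+T^\tau)-h(0,T)-2T^\tau|\le T^\lambda\big)\to1. \tag{1}$$
Other rays $x=\xi t$ reduce to this one by a Lorentz boost. Corwin, Ferrari and Péché [CFP] extended slow decorrelation to many models, and Corwin, Liu and Wang [CLW] gave a uniform version. The strongest quantitative results I know are for exponential last passage percolation and its scaling limit.

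* **Time increments.** Ferrari and Occelli [FO] proved a prediction of Ferrari and Spohn [FS] for several initial conditions. In the scaling limit, an increment over time $\varepsilon$ has variance $g(0)\varepsilon^{2/3}+O(\varepsilon^{1-\eta})$, where $g(0)$ is the Baik–Rains variance. The rate at which the normalised variance converges is left as an undetermined exponent in [FO, footnote 2]. Related work is in [BG, J], and simulations are in [T].
* **Local stationarity.** Balázs, Busani and Seppäläinen [BBS] bounded the total variation distance to stationarity, in a window of relative width $\delta$, by $C\delta^{3/8}$. Busani and Ferrari [BF] improved the underlying coalescence bound to $C\delta^{1/2}\log\delta^{-1}$, allowing space-time cylinders and general data. They also proved that the exponent $1/2$ is optimal for their coalescence event. For the box $B_r$, this rate is $\varepsilon^{1/3}$ up to logarithms.

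### 1.3 New results

The initial condition may depend on $T$. It may be random, independent of the nucleations.

**Assumption (H).** For a constant $A\ge1$, there are a point $|y_0|\le AN^2$ and a variable $Z=Z(h_0)\ge0$ with $\mathbb Ee^{Z/A}\le A$, such that
$$h_0(y_0)\ge -ZN,\qquad h_0(y)\le ZN+A|y|/N\quad\text{for all }y.$$

This is linear growth on the KPZ scale. It covers droplet, flat, half-flat and zero-slope stationary data.

Define, on $B_r$,
$$\Phi(x,s)=h(x,T+s)-h(0,T),\qquad Y(x,s)=\frac{\Phi(x,s)-2s}{n}.$$
We regard $Y(x,s)$ as a function of the field. Let $Q_\theta$ be the law of $h^\theta$ on $B_r$. Write $Q=Q_0$, and let the signed measures $Q',Q''$ be the first two $\theta$-derivatives at $0$. Put $\|\nu\|=\sup_{|\varphi|\le1}|\nu\varphi|$. Finally, define
$$\alpha_T=\tfrac14\mathbb E[h(1,T)-h(-1,T)],\qquad \beta_T=\mathbb E[h(0,T+1)-h(0,T)]-2 .$$
These two numbers do not depend on $r$.

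**Theorem 1.** Assume (H) and $T\ge T_0(A)$. Let $0<\eta<1/3$ and $k\ge1$. There is $C=C(A,\eta,k)$ such that, for all $1\le r\le T$,
$$\Big|\mathbb E\varphi(\Phi)-\big(Q+\alpha_TQ'+\tfrac12\beta_TQ''\big)\varphi\Big|\le C\varepsilon^{1-\eta}. \tag{2}$$
This holds for every measurable $\varphi$ with $|\varphi|\le1$, and for $\varphi=Y(x,s)^j$ with $(x,s)\in B_r$ and $1\le j\le k$. Moreover,
$$|\alpha_T|\le C/N,\qquad|\beta_T|\le C/N^2,\qquad\|Q'\|\le Cn,\qquad\|Q''\|\le Cn^2.$$

The exponent 1 in (2) cannot be increased. For $h_0=f^{1/N}$ and $\varphi=Y(n^2,0)^3$, computing the third moment of the walk shows that the left side is at least $8\varepsilon$.

**Corollary 2.** Under (H), the law of $(\Phi(0,s))_{s\le r}$ is within $C\varepsilon^{2/3}$ of its stationary law in total variation. Hence $Y(0,r)$ converges to the Baik–Rains distribution whenever $1\ll r\ll T$. For $0<\tau<1$, (1) holds if $\lambda>\tau/3$ and fails if $\lambda<\tau/3$.

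**Corollary 3 (exact rate).** For droplet and flat PNG, $\alpha_T=0$ and $T^{2/3}\beta_T\to\mu/3$. In terms of Tracy–Widom variables, $\mu=\mathbb E\chi_{\rm GUE}\approx-1.771$ for the droplet and $\mu=2^{-2/3}\mathbb E\chi_{\rm GOE}\approx-0.760$ for flat PNG. For all sufficiently small $\varepsilon$,
$$c\,\varepsilon^{2/3}\le\|\operatorname{Law}(\Phi)-Q\|\le C\varepsilon^{2/3}.$$
The lower bound already holds for the single increment $\Phi(0,r)$.

Let $g(\vartheta)$ be the limit, as $r\to\infty$, of the variance of $Y(0,r)$ under $Q_{\vartheta/n}$. This is the stationary scaling function of [BR, PS].

**Corollary 4 (KPZ fixed point).** Let $\mathfrak h(x,t)$ be the KPZ fixed point started from a deterministic upper semicontinuous $\mathfrak h_0\not\equiv-\infty$ with $\mathfrak h_0(y)\le A(1+|y|)$. Then $t\mapsto\mathbb E\mathfrak h(0,t)$ has a right derivative $v$ at $t=1$. As $\varepsilon,\delta\downarrow0$,
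$$\operatorname{Var}\big(\mathfrak h(0,1+\varepsilon)-\mathfrak h(0,1)\big)=g(0)\varepsilon^{2/3}+\tfrac12v\,g''(0)\,\varepsilon^{4/3}+O(\varepsilon^{5/3-\eta}), \tag{3}$$
$$\mathbb E\big(\mathfrak h(\delta,1)-\mathfrak h(0,1)\big)^2=2\delta+4v\delta^2+O(\delta^{5/2-\eta}). \tag{4}$$
If $\mathfrak h_0$ is even, then $\mathfrak h(\cdot,1)-\mathfrak h(0,1)$ on $[-\delta,\delta]$ is within $C\delta$ in total variation of two-sided Brownian motion of variance 2.

Formula (3) shows that the error term of [FO] is $O(\varepsilon^{4/3})$ for these data, and identifies its coefficient. Numerically $g''(0)\approx2.2$ [PS]; no proof below uses this value. The last statement of Corollary 4 covers the Airy$_1$ and parabolic Airy$_2$ processes, and raises the exponents $3/8$ and $1/2$ above to $1$.

### 1.4 Method and conventions

Conditionally on $h(0,T)\le m$, we write the profile as the maximum of a signed determinantal family of random walks. Signed determinantal processes entered this subject in [S]. If the conditional kernel is smooth, terms with two or more walks contribute only about $\delta^{3/2}$ on a window of relative width $\delta$. Taylor expansion of the one-walk term then gives (2).

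For general data, the direct bounds on this kernel are far too large. The key step is Lemma 9: its Laplace transforms are controlled by true probabilities. Analyticity turns this into the required smoothness.

Constants $c,C$ may change from line to line. The exponent $p$ is arbitrarily large, and constants may depend on it. Fixed-time profiles are identified with their values on a countable dense set containing the endpoints of the interval considered.

## 2. Stationary estimates and localisation

Let $\Gamma_{\lambda,\lambda'}(u,v)$ be the last passage value from the origin to $(u,v)$ through unit-rate Poisson points in the quadrant, with additional Poisson sources of rates $\lambda,\lambda'$ on the two axes. We use three known facts.

* **(S1)** [PS] The field $h^\theta(x+\cdot,t+\cdot)-h^\theta(x,t)$ has the law of $h^\theta$. Also $\mathbb Eh^\theta(x,t)=2x\sinh\theta+2t\cosh\theta$.
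* **(S2)** [PS, CG] Write $\Gamma=\Gamma_{e^\theta,e^{-\theta}}$. For $|x|\le t$, $h^\theta(x,t)$ has the law of $\Gamma(t+x,t-x)$. The increment $\Gamma(t,t)-\Gamma(t,0)$ is Poisson with mean $te^{-\theta}$.
* **(S3)** [BDJ] The variables $t^{-1/3}(\Gamma_{0,0}(t,t)-2t)$, $t\ge1$, are bounded in every $L^p$.

Processes being compared always use the same nucleations. Comparison with stationary processes follows the approach of [CP].

**Lemma 5.** Let $b\ge1$ and $|\theta|\le\min(2,2b/n)$. The variables
$$\frac1n\sup_y\big(|f^\theta(y)-2y\sinh\theta|-|y|/n\big),\qquad \frac1{\sqrt b\,n}\sup_{B_r}|h^\theta-\mathbb Eh^\theta|$$
are bounded in every $L^p$, uniformly in $r,b,\theta$.

*Proof.* The first bound follows from the maximal inequality for the exponential martingales of the walk, with parameters $\pm c/n$.

For the second, note that $\Gamma_{1,1}=\max(\Gamma_{1,0},\Gamma_{0,1})\ge\Gamma_{0,0}$ and $\Gamma_{1,0}\le\Gamma_{1,e^{-\lambda}}$. Change the rate of the first family of sources from $1$ to $e^\lambda$ and use (S2). This gives Rains's identity [R]:
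$$\mathbb E\exp\big(\lambda\Gamma_{1,e^{-\lambda}}(t,t)\big)=e^{t(e^\lambda-1)}e^{te^{-\lambda}(e^\lambda-1)}=e^{2t\sinh\lambda}.$$
Taking $\lambda=t^{-1/3}$ and using (S3), we get $\|h^0(0,t)-2t\|_p\le C(1+t^{1/3})$.

The map $(u,v)\mapsto(e^\theta u,e^{-\theta}v)$ shows that $h^\theta(-t\tanh\theta,t)$ has the law of $h^0(0,t/\cosh\theta)$. Join two points of $B_r$ by a segment in this direction and a horizontal segment. By (S1), the increment of $h^\theta-\mathbb Eh^\theta$ between $(x,s)$ and $(x',s')$ has $L^p$ norm at most
$$C\big(1+|x-x'|^{1/2}+\sqrt b\,|s-s'|^{1/3}\big).$$

Now chain over grids of mesh $4^{-j}n^2\times8^{-j}r$, down to cells of unit order. Level $j$ contributes $C\sqrt b\,n\,2^{-j}32^{j/p}$, which is summable for $p>5$. The oscillation in a final cell is bounded by a Poisson number of steps and nucleations, so these cells contribute $Cn^{5/p}$. ∎

**Lemma 6.** There is an absolute constant $C_0\ge2$ with the following property. Let $b\ge1$ and $w=C_0bn^2$. Suppose that
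$$f(y)\le b(n+|y|/n)\ \text{ for all }y,\qquad f(y)\ge-b(n+|y|/n)\ \text{ for }|y|\le w. \tag{5}$$
Let $h^f$ be PNG started from $f$. Outside an event of probability $Cb^{-p}$, replacing $f$ by $-\infty$ off $[-w,w]$ does not change $h^f$ on $B_r$, and $\sup_{B_r}|h^f(x,s)-2s|\le Cb^2n$.

*Proof.* Suppose first that $b<n$, and put $\theta=2b/n$. By Lemma 5 we may assume, for each $\vartheta\in\{0,\pm\theta\}$, that
$$|f^\vartheta(y)-2y\sinh\vartheta|\le b(n+|y|/n)\ \text{ for all }y,\qquad \sup_{B_r}|h^\vartheta-\mathbb Eh^\vartheta|\le bn.$$
For $y\ge0$, both $f(y)$ and $f^0(y)$ are then at most $f^\theta(y)+2bn-2by/n$. The symmetric bound holds for $y\le0$ with $f^{-\theta}$. So, for either initial profile, paths starting at $|y|\ge Kbn^2$ contribute at most
$$2s+(C_1-2K)b^2n \tag{6}$$
to the height at $(x,s)\in B_r$. Here $C_1$ is absolute.

Take $K=C_1+1$. Since $h^0\ge2s-bn$, all maximisers for $h^0$ start in $|y|\le Kbn^2$. On that interval $f\ge f^0-2(K+1)b^2n$, provided $C_0\ge K$. Hence $h^f\ge2s-(2K+3)b^2n$. Using (6) again, with a large $C_0$ in place of $K$, localises $h^f$ to $[-w,w]$.

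If $b\ge n$, then $w\ge r+n^2$, and both processes are localised by the finite speed of propagation.

In either case $|h^f-h^0|\le\sup_{[-w,w]}|f-f^0|$ on $B_r$. Lemma 5 with $\theta=0$ gives the last assertion. ∎

On $[-w,w]$, the likelihood ratio of $f^\vartheta$ with respect to $f^\theta$ is
$$\exp\big((\vartheta-\theta)X_w-4w(\cosh\vartheta-\cosh\theta)\big),\qquad X_w=f^\theta(w)-f^\theta(-w).$$
Let $\Lambda_j(w)$ be its $j$th $\vartheta$-derivative at $\vartheta=\theta$. For $\theta=0$, we have $\Lambda_1(w)=X_w$ and $\Lambda_2(w)=X_w^2-4w$.

**Lemma 7.** For $|\theta|\le1/n$, $j\le3$, $w\ge n^2$ and $\varphi\in L^4(Q_\theta)$,
$$\big|\partial_\theta^jQ_\theta\varphi-\mathbb E[\varphi(h^\theta)\Lambda_j(w)]\big|\le Cn^j(w/n^2)^{-p}\|\varphi\|_4,\qquad|\partial_\theta^jQ_\theta\varphi|\le Cn^j\|\varphi\|_4 .$$

*Proof.* For $w\ge r+n^2$ the difference is zero. The process $\Lambda_j(w)$ is a martingale in $w$, with $L^2$ norm at most $Cw^{j/2}$.

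Obtain $\tilde h$ from $h^\theta$ by resampling the initial steps outside $[-w,w]$. By Lemmas 5 and 6, the two fields agree on $B_r$ except with probability $C(w/n^2)^{-p}$. The martingale property gives
$$\mathbb E\big[\varphi(h^\theta)(\Lambda_j(2w)-\Lambda_j(w))\big]=\mathbb E\big[(\varphi(h^\theta)-\varphi(\tilde h))(\Lambda_j(2w)-\Lambda_j(w))\big].$$
By Hölder's inequality, this has modulus at most $C\|\varphi\|_4w^{j/2}(w/n^2)^{-p/4}$. Summing over $w,2w,4w,\dots$ gives the first bound. Taking $w=n^2$ gives the second. ∎

**Lemma 8.** Assume (H) and $T\ge T_0(A)$.

1. $\|h(x,t)-2t\|_p\le CN$ for $|x|\le N^2$ and $T\le t\le2T$.
2. $N^{-1}\sup_y\big(h(y,T)-2T-C|y|/N\big)_+$ is bounded in every $L^p$.
3. Let $A+1\le b\le N$. Outside an event of probability $Cb^{-p}$, replacing $h_0$ by $-\infty$ off $[-C_2bN^2,C_2bN^2]$ does not change $h(\cdot,T)$ on $[-N^2,N^2]$. Here $C_2$ is absolute.

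*Proof.* The lower tail in part 1 follows from (S3) and $h(x,t)\ge-ZN+L((y_0,0),(x,t))$. The last term has the law of $\Gamma_{0,0}(t',t')$, where $t'=\sqrt{t^2-(x-y_0)^2}=t-O(N)$.

Put $\theta=b/N$. By (H) and Lemma 5, there is $Z'$, bounded in every $L^p$, such that
$$h_0(y)\le f^{\pm\theta}(y)+Z'N-b|y|/N\qquad(\pm y\ge0).$$
With $b=A+1$ this gives $h\le\max(h^\theta,h^{-\theta})+Z'N$. Parts 1 and 2 follow from Lemma 5 and (S1).

For general $b$, outside probability $Cb^{-p}$, paths from $|y|>C_2bN^2$ contribute at most $2T+(C'-C_2)b^2N$ to $h(\pm N^2,T)$, with $C'$ absolute. Take $C_2=C'+2$. By part 1, again outside probability $Cb^{-p}$, no such path is a maximiser.

A maximiser from $|y|>C_2bN^2$ to a point of $[-N^2,N^2]\times\{T\}$ would cross a maximiser to one of the two endpoints. Switching paths at the crossing gives a contradiction. ∎

## 3. Smoothness of the conditional kernel

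In this section $h_0$ is deterministic and all constants are absolute. Let $a_0\le a\le N^{1/100}$, with $a_0$ a large constant, and let $m\in\mathbb Z$. We assume
$$h_0\le aN,\qquad h_0=-\infty\ \text{off }[-aN^2,aN^2],\qquad|m-2T|\le aN,\qquad F_m:=\mathbb P(h(0,T)\le m)\ge e^{-a}. \tag{7}$$
Put $\chi=\mathbf 1_{>m}$, $\bar\chi=\mathbf 1_{\le m}$ and $\kappa=4a$.

Let $\mathcal W$ be the measure on paths, on a given interval, whose starting height has counting measure and whose increments are those of $f^0$. It is reversible. For a path $\omega$, let $\omega^*$ be its largest distance from its starting height.

### 3.1 The determinantal formula

On $\ell^2(\mathbb Z)$ define
$$\nabla f(u)=\tfrac12(f(u+1)-f(u-1)),\qquad\Delta f(u)=f(u+1)+f(u-1)-2f(u).$$
Let $P^{\rm hit}_{x,y}(u,v)$ be the $\mathcal W$-measure of paths on $[x,y]$ from $u$ to $v$ that meet the hypograph of $h_0$.

Matetski, Quastel and Remenik [MQR, §2.3] prove the following. For distinct points $x_i$ and integers $g_i\ge\sup h_0$, the probability $\mathbb P(h(x_i,T)\le g_i\ \forall i)$ equals $\det(I-K^{\rm ext})$ on $\bigoplus_i\ell^2(\mathbb Z_{>g_i})$, where
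$$K^{\rm ext}_{ij}=-\mathbf 1_{x_i<x_j}e^{(x_j-x_i)\Delta}+K_{x_i,x_j},\qquad K_{x,y}=e^{-2T\nabla-T\Delta}P^{\rm hit}_{x-T,y+T}\,e^{2T\nabla-T\Delta}.$$

Let $\ell=aN^2$. For $|x|,|y|\le N^2$, the support condition in (7) gives
$$K_{x,y}=e^{-x\Delta}K_{0,0}e^{y\Delta},\qquad K_{0,0}=e^{-2T\nabla-\ell\Delta}P^{\rm hit}_{-\ell,\ell}\,e^{2T\nabla-\ell\Delta}.$$

Set $\psi(z)=z+z^{-1}-2=(z-1)^2/z$. For a complex measure $\mu$ on the torus $|z|=|z'|=e^{\kappa/N}$, write
$$[\mu]=N\int e^{4N^2(|z-1|^2+|z'-1|^2)}\,d|\mu| .$$
We claim that
$$K_{x,y}(u,v)=\int z^{m-u}z'^{\,m-v}e^{-x\psi(z)+y\psi(z')}\,d\mu,\qquad[\mu]\le e^{Ca^3}. \tag{8}$$

Indeed, by Fourier inversion, $\mu$ has density
$$E(z)E(z')\sum_{i,j}z^iP^{\rm hit}_{-\ell,\ell}(i,j)z'^j,\qquad E(z)=z^{-m}e^{T(z-1/z)-\ell\psi(z)},$$
with respect to normalised Haar measure. Since $2T\sinh(\kappa/N)-2\ell\cosh(\kappa/N)\ge4aN^2$,
$$|E(e^{\kappa/N+i\phi})|\le\exp\big(Ca^3-4aN^2(1-\cos\phi)\big).$$
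A path meeting the hypograph starts at height at most $aN+\omega^*$. So the double sum is bounded by $CNe^{2\kappa a}\,\mathbb Ee^{3\kappa\omega^*/N}\le Ne^{Ca^3}$. Finally, $|z-1|^2\le Ca^2/N^2+3(1-\cos\phi)$. Each angular integral therefore contributes a factor $C/N$, which proves (8).

### 3.2 Determinant bounds

Let $D$ be multiplication by $1+e^{2\kappa(m-u)/N}$. For $K=K_{x,y}$ and another kernel $H$, put
$$\tilde K=D^{-1}KD^{-1},\qquad\tilde H=DHD.$$
We interpret $\det(I-KH)$ as $\det(I-\tilde K\tilde H)$.

By (8), $\tilde K$ is an integral of rank-one operators built from vectors bounded by $e^{-\kappa|u-m|/N}$. It is therefore trace class. For $J\ge1$, make three changes to this integral:

* discard the region $|z-1|>J/N$;
* discard the rows with $|u-m|>JN$;
* replace $e^{(m-u)\log z}$, whose exponent is now $O(J^2)$, by its Taylor polynomial of degree $CJ^2$.

Each change costs at most $e^{Ca^3-J}$ in trace norm, and the result has rank $O(J^2)$. So the $j$th singular value of $\tilde K$ is at most $e^{Ca^3-c\sqrt j}$. Consequently,
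$$\det(I+|\tilde K\tilde H|)\le e^{CB^3}\qquad\text{if }\|\tilde H\|\le e^B\text{ and }B\ge a^3. \tag{9}$$

For trace class $U,V$, the inequality $|\det(I+U+V)|\le\det(I+|U|)\det(I+|V|)$ is proved in [SS]. Applying Schwarz's lemma to $\zeta\mapsto\det(I+U+\zeta V)-\det(I+U)$ gives
$$|\det(I+U+V)-\det(I+U)|\le4\|V\|_1\det(I+|U|)\qquad(\|V\|_1\le1). \tag{10}$$

**Path form.** We next rewrite the formula of [MQR] as in [BCR]. Take finitely many points $x_i\in[x_-,x_+]\subset[-N^2,N^2]$ and levels $g_i\ge m-2N$. Let $H(u,v)$ be the $\mathcal W$-measure of paths on $[x_-,x_+]$ from $u$ to $v$ with $\omega(x_i)>g_i$ for some $i$. Both endpoints of such a path are at least $m-2N-2\omega^*$, so Schur's test gives $\|\tilde H\|\le e^{Ca^2}$. We claim that
$$\mathbb P(h(x_i,T)\le g_i\ \forall i)=\det(I-K_{x_+,x_-}H). \tag{11}$$

To see this, let $\chi_i$ project onto the finite set $(g_i,G]$. Define the block matrix, column and row
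$$\mathsf U=\big(\mathbf 1_{x_i<x_j}\chi_ie^{(x_j-x_i)\Delta}\chi_j\big)_{ij},\qquad\mathsf A=\big(\chi_ie^{(x_+-x_i)\Delta}\big)_i,\qquad\mathsf B=\big(e^{(x_j-x_-)\Delta}\chi_j\big)_j.$$
Since $\mathsf U$ is nilpotent, the truncated extended determinant is
$$\det(I+\mathsf U-\mathsf AK_{x_+,x_-}\mathsf B)=\det\big(I-K_{x_+,x_-}\mathsf B(I+\mathsf U)^{-1}\mathsf A\big).$$
By inclusion–exclusion, $\mathsf B(I+\mathsf U)^{-1}\mathsf A$ is the kernel of paths with $\omega(x_i)\in(g_i,G]$ for some $i$. Now let $G\to\infty$. Because $\tilde K$ is trace class, the determinant is continuous under entrywise convergence of uniformly bounded operators $\tilde H$. This proves (11).

**The conditional kernel.** We have $F_m=\det(I-\chi K_{0,0}\chi)\ge e^{-a}$. The singular value bound, and (10) with $V$ of rank one, give $\|(I-\chi K_{0,0}\chi)^{-1}\|\le e^{Ca^9}$. Define
$$R_{x,y}=K_{x,y}+K_{x,0}\chi(I-\chi K_{0,0}\chi)^{-1}\chi K_{0,y}.$$
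Insert (8) and use $\sum_{u>m}|z|^{2(m-u)}\le N$. This yields a measure $\nu$ on the same torus with
$$R_{x,y}(u,v)=\int z^{m-u}z'^{\,m-v}e^{-x\psi(z)+y\psi(z')}\,d\nu,\qquad[\nu]\le e^{a^{10}}. \tag{12}$$
The rest of this section replaces the exponential loss in $a$ by a polynomial one.

### 3.3 A random barrier

Put
$$t_0=Na^{-31},\qquad M=Na^{-52}.$$

**Lemma 9.** Let $G,G'$ be independent geometric variables on $\{0,1,\dots\}$ with means $t,t'\in[M,t_0]$. Then
$$|\mathbb E\,R_{0,0}(m-G,m-G')|\le2/M.$$

*Proof.* We average (11) over a random barrier. The average turns out to be a rank-one perturbation, as happens for models with boundary sources [BR].

*Step 1: the barrier.* Set
$$W=N^2,\quad P=e^{W\Delta},\quad K=K_{W,-W},\quad\sigma=a^9N,\quad\theta=\log(1+1/t),\quad\theta'=\log(1+1/t').$$
Then $\theta N,\theta'N\ge a^{31}/2$. Consider the probability law on paths $\gamma$ on $[-W,W]$ proportional to
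$$e^{\theta\gamma(-W)+\theta'\gamma(W)}\mathbf 1_{\gamma(0)\le m}\,\mathcal W(d\gamma).$$
Under this law, $m-\gamma(0)$ is geometric with ratio $e^{-\theta-\theta'}$. Going outwards from $0$, the increments are independent copies of $f^\theta$ and $f^{\theta'}$. We condition this law on $\gamma(-W),\gamma(W)>m+\sigma$.

Define
$$q(u)=e^{\theta(u-m)}\mathbf 1_{u\le m},\qquad\hat q(u)=q(u)\,\mathbb P(u+f^\theta(W)>m+\sigma),$$
and define $q',\hat q'$ in the same way from $\theta'$. Since $\mathbb Ee^{-\theta f^\theta(W)}\le e^{-W\theta^2}$,
$$0\le q(u)-\hat q(u)\le\min\big(q(u),e^{\theta\sigma-W\theta^2}\big)\le e^{-a^{61}}q(u)^{1/2}. \tag{13}$$
The conditioning event has probability $\langle\hat q,\hat q'\rangle/\langle q,q'\rangle$, which is at least $1/2$ by (13). The walk $f^\theta$ ever reaches $-j$ on the positive half-line with probability $e^{-2\theta j}$. Hence
$$\mathbb P(\min\gamma<m-N)\le Ce^{-ca^{31}}. \tag{14}$$

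*Step 2: exact averaging.* Let $U_\gamma(u,v)$ be the $\mathcal W$-measure of paths from $u$ to $v$ that stay strictly below $\gamma$. Put $H_\gamma=P^2-U_\gamma$ and $S=\{u:|u-m|\le\sigma\}$.

Take $u_1>\dots>u_j$ and $v_1>\dots>v_j$ in $S$. By the Karlin–McGregor formula [KM], the corresponding minor of $U_\gamma$ is the weight of $j$ non-colliding walks below $\gamma$.

Integrate over $\gamma$ with fixed endpoints above $S$. This gives the weight of $j+1$ non-colliding walks, all at most $m$ at the origin. By the same formula, that weight is a minor of $P\bar\chi P$ of order $j+1$.

Now sum over the endpoints of $\gamma$ with their exponential weights. Up to constant factors, the first row becomes $\hat q^{\mathsf T}P$ and the first column becomes $P\hat q'$. The corner entry becomes $\langle\hat q,\hat q'\rangle$, which is the normalising constant of the law of $\gamma$. Taking a Schur complement, the expectation of each minor of $U_\gamma$ on $S\times S$ is the corresponding minor of
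$$P(\bar\chi-\Pi)P,\qquad\Pi=\frac{\hat q'\hat q^{\mathsf T}}{\langle\hat q,\hat q'\rangle}.$$

Let $K^S=\mathbf 1_SK\mathbf 1_S$. The finite determinant $\det(I-K^SP^2+K^SU_\gamma)$ is a fixed linear combination of these minors. Therefore
$$\mathbb E\det(I-K^SH_\gamma)=\det(I-K^S\bar H),\qquad\bar H=P(\chi+\Pi)P. \tag{15}$$

*Step 3: removing the cutoff.* Suppose $\min\gamma\ge m-N$. Apply (11) with levels $\gamma(x_i)-1$ on increasingly fine grids containing $0$. Since $\gamma(0)\le m$, we get
$$0\le\det(I-KH_\gamma)\le F_m,\qquad\|DH_\gamma D\|\le e^{Ca^2}.$$
Also $\|D\bar HD\|\le e^{Ca^2}$, because $\|DPD^{-1}\|\le e^{Ca^2}$ and $\|D\Pi D\|\le CN/M$.

By (8), $\|\tilde K-\mathbf 1_S\tilde K\mathbf 1_S\|_1\le e^{Ca^3-4a^{10}}$. So by (9) and (10), replacing $K$ by $K^S$ changes either $\det(I-KH_\gamma)$ or $\det(I-K\bar H)$ by at most $e^{-a^{10}}$.

For every $\gamma$, we have $\|D\mathbf 1_SH_\gamma\mathbf 1_SD\|\le e^{Ca^{10}}$. Thus $|\det(I-K^SH_\gamma)|\le e^{Ca^{30}}$ by (9), and the barriers in (14) contribute at most $e^{-a^{10}}$ to (15). It follows that $\det(I-K\bar H)$ lies within $3e^{-a^{10}}$ of $[0,F_m]$.

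*Step 4: conclusion.* Since $PKP=K_{0,0}$,
$$\det(I-K\bar H)=\det\big(I-K_{0,0}(\chi+\Pi)\big)=F_m\Big(1-\frac{\langle\hat q,R_{0,0}\hat q'\rangle}{\langle\hat q,\hat q'\rangle}\Big).$$
As $F_m\ge e^{-a}$, this gives $|\langle\hat q,R_{0,0}\hat q'\rangle|\le2\langle q,q'\rangle$. By (12) and (13), removing the hats changes the left side by at most $2Ne^{a^{10}-a^{61}}\le M$. Finally,
$$\mathbb ER_{0,0}(m-G,m-G')=\frac{\langle q,R_{0,0}q'\rangle}{(1+t)(1+t')},\qquad\langle q,q'\rangle=\frac{(1+t)(1+t')}{1+t+t'} .$$
The lemma follows. ∎

### 3.4 From Laplace transforms to smoothness

Write $\partial_u,\partial_v$ for forward differences.

**Proposition 10.** For $0\le w\le M^2$, $0\le i,j\le3$ and all $u,v\in\mathbb Z$,
$$|\partial_u^i\partial_v^jR_{w,0}(u,v)|\le CM^{-1-i-j}e^{4(|u-m|+|v-m|)/M}.$$

*Proof.* Split $\nu=\nu_1+\nu_2$, where $\nu_1$ is the restriction to $|z-1|,|z'-1|\le a^{10}/N$. By (12),
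$$\int e^{3N^2(|z-1|^2+|z'-1|^2)}\,d|\nu_2|\le1/N.$$
The contribution of $\nu_2$ thus satisfies the required bound directly. It also contributes at most $4/N$ to the expectation in Lemma 9, because $\mathbb E|z|^G\le2$.

The contribution of $\nu_1$ to that expectation is
$$\mathcal G(t,t')=\int\frac{d\nu_1}{(1-t(z-1))(1-t'(z'-1))}=\sum_{k,l\ge0}c_{kl}t^kt'^l,\qquad c_{kl}=\int(z-1)^k(z'-1)^l\,d\nu_1 .$$
Lemma 9 gives $|\mathcal G|\le C/M$ on $[M,t_0]^2$. Moreover,
$$|c_{kl}|\,t_0^{k+l}\le N^{-1}e^{a^{10}}a^{-21(k+l)}.$$
So on the complex polydisc of radius $t_0$, $\mathcal G$ is within $1/N$ of a polynomial of degree $d=\lceil a^{10}\rceil$ in each variable.

By Bernstein's inequality, a polynomial of degree $d$ bounded by 1 on $[-1,1]$ is bounded at $\zeta\in\mathbb C$ by $\max_\pm|\zeta\pm\sqrt{\zeta^2-1}|^d$. This is $O(1)$ within distance $O(d^{-2})$ of $-1$. Since $t_0/M\ge d^2$, applying it in each variable gives $|\mathcal G|\le C/M$ for complex $|t|,|t'|\le M$. By Cauchy's estimate,
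$$|c_{kl}|\le CM^{-1-k-l}.$$

For functions $\phi_1,\phi_2$ analytic in the unit disc, expansion in power series now gives
$$\Big|\int\phi_1(z-1)\phi_2(z'-1)\,d\nu_1\Big|\le\frac CM\sup_{|\xi|=2/M}|\phi_1(\xi)|\sup_{|\xi|=2/M}|\phi_2(\xi)| .$$
Apply this with
$$\phi_1(\xi)=(-\xi)^i(1+\xi)^{m-u-i}e^{-w\xi^2/(1+\xi)},\qquad\phi_2(\xi)=(-\xi)^j(1+\xi)^{m-v-j}.\qquad∎$$

## 4. The profile at a fixed time

Let $\mathcal W_m$ be the law of the walk on $[0,w]$ started from $m$. In this section, $h(\cdot)$ means $h(\cdot,T)$.

**Lemma 11.** In the setting of Section 3, let $w\ge1$ and $\rho=\lceil a\sqrt w\rceil\le M$. Then
$$\mathbb P\Big(h(0)=m,\ \max_{[0,w]}|h-m|\ge\rho\Big)\le Ce^{-a}/M, \tag{16}$$
$$\Big\|\mathbb P\big(h(0)=m,\ h|_{[0,w]}\in d\omega\big)-F_mR_{w,0}(\omega(w),m)\,\mathcal W_m(d\omega)\Big\|\le C\rho^3/M^4+Ce^{-a}/M. \tag{17}$$

*Proof.* Use (11) on $[0,w]$, with levels $g_i\ge m-\rho$ and the additional constraint $h(0)\le m$. Then $H=\chi e^{w\Delta}+\bar\chi H$. Since $K_{w,0}(I-\chi K_{0,0})^{-1}=R_{w,0}$,
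$$\mathbb P(h(0)\le m,\ h(x_i)\le g_i\ \forall i)=\det(I-\chi K_{0,0}-\bar\chi HK_{w,0})=F_m\det(I-R_{w,0}\bar\chi H). \tag{18}$$

For paths $\omega_1,\dots,\omega_k$ and $I\subset\{1,\dots,k\}$, write
$$\omega_I=(m-\rho)\vee\max_{i\in I}\omega_i,\qquad\mathcal D_k=\det[R_{w,0}(\omega_i(w),\omega_j(0))]_{i,j\le k}.$$
Let $\mathcal W^*$ be the restriction of $\mathcal W$ to $\{\omega(0)\le m,\ \max\omega>m-\rho\}$. We claim that, for bounded measurable $\varphi$,
$$\mathbb E[\varphi(h\vee(m-\rho));\,h(0)\le m]=F_m\sum_{k\ge0}\frac1{k!}\int\mathcal D_k\sum_I(-1)^{k-|I|}\varphi(\omega_I)\prod_{i=1}^k\mathcal W^*(d\omega_i). \tag{19}$$

Put $d(\omega)=|\omega(0)-m|+|\omega(w)-m|$. Given the increments of $\omega$, the measure $\mathcal W^*$ allows at most $\rho+\omega^*$ starting heights, and $d(\omega)\le2\rho+3\omega^*$. All exponential moments of $\omega^*/\sqrt w$ are bounded uniformly in $w\ge1$. Hence, for any fixed $C'$,
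$$\int(1+d/\rho)^2e^{C'd/M+\omega^*/\sqrt w}\,d\mathcal W^*\le C\rho. \tag{20}$$
The same integral against $\mathcal W_m$ is at most $C$. Proposition 10 and Hadamard's inequality give
$$|\mathcal D_k|\le k^{k/2}(C/M)^k\prod_ie^{4d(\omega_i)/M}. \tag{21}$$
So the right side of (19) defines a finite signed measure.

If $\varphi$ is the indicator of $\{\omega(x_i)\le g_i\ \forall i\}$, the inner sum in (19) is $(-1)^k$ times the indicator that every path violates a constraint. In this case (19) is the Fredholm series of (18). These events form a generating $\pi$-system, so (19) holds in general.

Now let $|\varphi|\le1$ be supported on $\{\omega(0)=m\}$. The inner sum vanishes unless some path starts at $m$. The determinant vanishes if two paths start there. So exactly one does, and we label it $\omega_1$. The factor $1/k!$ becomes $1/(k-1)!$, the path $\omega_1$ has law $\mathcal W_m$, and only sets $I\ni1$ contribute.

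For (16), the inner sum vanishes unless some $\omega_i^*\ge\rho$. The bound follows from (20), (21) and $\mathbf 1_{\omega^*\ge\rho}\le e^{-a}e^{\omega^*/\sqrt w}$.

For (17), the terms with $k\ge4$ sum to $O(\rho^3/M^4)$, by (20) and (21). For $k=2,3$, subtract the first row of the determinant from the second, and the first column from the second. With $d=\sum_id(\omega_i)$, Proposition 10 gives
$$|\mathcal D_k|\le CM^{-k}(d/M)^2e^{Cd/M}.$$
By (20), these terms are also $O(\rho^3/M^4)$.

The term $k=1$ is the measure in (17), with the floor $m-\rho$ applied. Removing the floor on both sides costs $Ce^{-a}/M$. ∎

**Proposition 12.** Assume (H), $T\ge T_0(A)$ and $0<\eta<1$. Let $w\ge1$, $[x_0,x_0+w]\subset[-N^2,N^2]$ and $\delta=w/N^2$. Put $X(y)=h(x_0+y)-h(x_0)$ for $0\le y\le w$. Then
$$\mathbb P(\max|X|>\delta^{-\eta}\sqrt w)\le C\delta^p. \tag{22}$$
There are also numbers $c_1,c_2$, with $|c_j|\le C\delta^{-\eta}N^{-j}$, such that
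$$\Big\|\operatorname{Law}(X)-\Big(1+c_1\omega(w)+\frac{c_2}2\big(\omega(w)^2-2w\big)\Big)\mathcal W_0(d\omega)\Big\|\le C\delta^{3/2-\eta}. \tag{23}$$

*Proof.* We may assume that $\delta$ is small. Take $a=\delta^{-\eta/1000}$. Since $\delta\ge N^{-2}$, we have $a_0\le a\le N^{1/100}$. Also $\rho/M\le2a^{53}\delta^{1/2}\le1$.

Truncate $h_0$ using Lemma 8(3) with $b=\sqrt a$, and translate $x_0$ to the origin. Condition on $h_0$. If $Z\le\sqrt a$, the truncated data satisfy the first two conditions of (7). In that case let $\mathcal M$ be the set of levels $m$ satisfying the other two. Otherwise let $\mathcal M$ be empty.

We have $|\mathcal M|\le3aN$. Levels with $F_m<e^{-a}$ have total conditional probability at most $e^{-a}$. Together with Lemma 8, this shows that, outside probability $C\delta^p$, the truncation does not change $X$ and the height at the origin lies in $\mathcal M$.

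Sum Lemma 11 over $m\in\mathcal M$ and average over $h_0$. Then (16) gives (22). By (17), $\operatorname{Law}(X)$ is within
$$CaN\rho^3/M^4+C\delta^p\le Ca^{212}\delta^{3/2}$$
of $\Psi(\omega(w))\,\mathcal W_0(d\omega)$, where
$$\Psi(u)=\mathbb E\sum_{m\in\mathcal M}F_mR^{(m)}_{w,0}(m+u,m).$$
The superscript records the dependence of $R$ on $m$.

By Proposition 10, $|\partial^j\Psi(u)|\le CaNM^{-1-j}e^{4|u|/M}$ for $j\le3$. The discrete Taylor formula gives
$$\Psi(u)=c_0+c_1u+\frac{c_2}2(u^2-2w)+O\big(aNM^{-4}(1+|u|)^3e^{4|u|/M}\big),$$
with $c_1,c_2$ bounded as claimed. The remainder has $L^1(\mathcal W_0)$ norm $O(a^{212}\delta^{3/2})$. Comparing total masses gives $c_0=1+O(a^{212}\delta^{3/2})$. Since $a^{212}\le\delta^{-\eta}$, this proves (23). ∎

## 5. Proofs of the main results

### Proof of Theorem 1

The bounds on $Q'$ and $Q''$ follow from Lemma 7. Suppose first that $\varepsilon\le\varepsilon_0$, for a small $\varepsilon_0=\varepsilon_0(A,\eta,k)$. Put
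$$\eta'=\frac{\eta}{2k+3},\qquad b=\varepsilon^{-\eta'},\qquad w=C_0bn^2,\qquad f=h(\cdot,T)-h(0,T).$$
We use Proposition 12 with exponent $\eta'$.

*Step 1: localisation.* Cover $[-N^2,N^2]$ by $O(\varepsilon^{-2/3})$ subintervals of length $n^2$, and apply (22) to each. Outside probability $C\varepsilon^p$,
$$|f(y)|\le Cb^{2/3}(n+|y|/n)\qquad(|y|\le N^2).$$
By parts 1 and 2 of Lemma 8, outside probability $C\varepsilon^p$ we also have $f(y)\le b|y|/N$ for $|y|>N^2$. So $f$ satisfies (5).

The nucleations after time $T$ are independent of $f$. By Lemma 6, outside probability $C\varepsilon^p$, the field $\Phi$ equals the field grown from $f|_{[-w,w]}$, and
$$\sup_{B_r}|Y|\le Cb^2. \tag{24}$$

*Step 2: expansion.* Apply (23) on $[-w,w]$, where $\delta=2C_0b\varepsilon^{2/3}$. The approximating density is $1+c_1\Lambda_1(w)+\frac12c_2\Lambda_2(w)$, and $|c_j|w^{j/2}\le C$. In particular this density is bounded in $L^2$.

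Lemma 6 localises $h^0$ as well. By the Cauchy–Schwarz inequality and then Lemma 7, for $|\varphi|\le1$,
$$\begin{aligned}\mathbb E\varphi(\Phi)&=\mathbb E\Big[\varphi(h^0)\big(1+c_1\Lambda_1(w)+\tfrac12c_2\Lambda_2(w)\big)\Big]+O(b^3\varepsilon)\\&=\big(Q+c_1Q'+\tfrac12c_2Q''\big)\varphi+O(b^3\varepsilon).\end{aligned}$$

For moments, write $Y=Y(x,s)$ and apply this to $Y^j\mathbf 1_{|Y|\le Cb^2}$. The error is $O(b^{2k+3}\varepsilon)=O(\varepsilon^{1-\eta})$. Under the true law, the discarded part is $O(\varepsilon^p)$, by (24) and the bound $\|Y\|_{2k}\le C\varepsilon^{-1/3}$ from Lemma 8. Under $Q$, $c_1Q'$ and $c_2Q''$ it is $O(\varepsilon^p)$, by Lemmas 5 and 7.

This proves (2) with $(c_1,c_2)$ in place of $(\alpha_T,\beta_T)$.

*Step 3: identifying the coefficients.* For $1\le s\le T$, define
$$\alpha(s)=\frac{\mathbb E[h(s^{2/3},T)-h(-s^{2/3},T)]}{4s^{2/3}},\qquad\beta(s)=\frac{\mathbb E[h(0,T+s)-h(0,T)]}s-2 .$$
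Thus $\alpha(1)=\alpha_T$ and $\beta(1)=\beta_T$. Under $Q_\theta$, the corresponding quantities are $\sinh\theta$ and $2(\cosh\theta-1)$.

The first-moment case of Step 2 gives, for $\max(1,r/2)\le s\le r$,
$$n|\alpha(s)-c_1|+n^2|\beta(s)-c_2|\le C\varepsilon^{1-\eta}.$$
Use this at the scales $r,r/2,r/4,\dots$, down to 1, to compare successive values of $\alpha$ and $\beta$. The errors form geometric series because $1-\eta>2/3$. We obtain
$$n|\alpha_T-c_1|+n^2|\beta_T-c_2|\le C\varepsilon^{1-\eta}.$$
The same bound holds with $\alpha(r),\beta(r)$ in place of $c_1,c_2$. By Lemma 7, this proves (2) for $\varepsilon\le\varepsilon_0$.

Taking $r=\varepsilon_0T$ and using Lemma 8(1) gives $|\alpha_T|\le C/N$ and $|\beta_T|\le C/N^2$. If $\varepsilon_0T<1$, these bounds follow from Lemma 8(1) directly. Finally, for $\varepsilon>\varepsilon_0$ every term in (2) is bounded, so (2) holds after enlarging $C$. ∎

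### Proof of Corollary 2

Reflection in $x$ exchanges $Q_\theta$ and $Q_{-\theta}$. Hence $Q'\varphi=0$ whenever $\varphi$ depends only on $\Phi(0,\cdot)$. Theorem 1 now gives the bound $C\varepsilon^{2/3}$.

Under $Q$, $Y(0,r)$ converges as $r\to\infty$ to the Baik–Rains distribution, which is continuous [BR]. The remaining assertions follow. ∎

### Proof of Corollary 4

Take $h_0(y)=\lfloor N\mathfrak h_0(y/N^2)\rfloor$. This satisfies (H) with a constant independent of $T$.

Dauvergne and Virág [DV] prove that
$$N^{-1}\big(L((yN^2,sT),(xN^2,tT))-2(t-s)T\big)$$
converges in law, locally uniformly on $\{s<t\}$, to the directed landscape $\mathcal L(y,s;x,t)$. Together with Lemma 8(3), this shows that the heights $N^{-1}(h(xN^2,tT)-2tT)$, for $|x|\le1\le t\le2$, converge in finite-dimensional distributions to
$$\mathfrak h(x,t)=\sup_y\{\mathfrak h_0(y)+\mathcal L(y,0;x,t)\}.$$
Their moments converge by Lemma 8(1).

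Put $r=\varepsilon T$ and apply (2) to $Y(0,r)$. This gives
$$\limsup_{T\to\infty}\Big|N^2\beta_T-\frac{\mathbb E\mathfrak h(0,1+\varepsilon)-\mathbb E\mathfrak h(0,1)}\varepsilon\Big|\le C\varepsilon^{1/3-\eta}.$$
Letting $\varepsilon\downarrow0$ shows both that the right derivative $v$ exists and that
$$N^2\beta_T\to v. \tag{25}$$

Next let $V_r(\vartheta)=Q_{\vartheta/n}[Y(0,r)^2]$ for $|\vartheta|\le1$. Under $Q_{\vartheta/n}$, $Y(0,r)$ converges in law [BR], and its moments converge by Lemma 5. Its mean tends to $\vartheta^2$. So $V_r(\vartheta)\to g(\vartheta)+\vartheta^4$.

By Lemma 7, the first three derivatives of $V_r$ are uniformly bounded. The Arzelà–Ascoli theorem therefore gives $V_r''(0)\to g''(0)$. Theorem 1 yields
$$\mathbb EY(0,r)^2=V_r(0)+\tfrac12n^2\beta_TV_r''(0)+O(\varepsilon^{1-\eta}),\qquad\mathbb EY(0,r)=O(\varepsilon^{2/3}).$$
Letting $T\to\infty$ and multiplying the variance by $\varepsilon^{2/3}$ proves (3).

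For $x\ge0$,
$$Q_\theta[\Phi(x,0)^2]=2x\cosh\theta+4x^2\sinh^2\theta.$$
Take $x=n^2=\delta N^2$, so that $\varepsilon=\delta^{3/2}$. Then (2) and (25) give (4), since $\eta$ is arbitrary.

If $\mathfrak h_0$ is even, then $\alpha_T=0$, so $\|\operatorname{Law}(\Phi)-Q\|\le C\delta$. Total variation is lower semicontinuous under weak convergence. For continuous paths it is the supremum of the distances between finite-dimensional marginals. The bound therefore passes to the limit. ∎

### Proof of Corollary 3

Both initial conditions are even, so $\alpha_T=0$, and Theorem 1 gives the upper bound. Both are scale invariant, with $\mathbb E\mathfrak h(0,t)=\mu t^{1/3}$ by their Tracy–Widom limits [BDJ, BFS]. Thus (25) gives $N^2\beta_T\to\mu/3\neq0$.

For $Y=Y(0,r)$, (S1) gives $Q''Y=2n^2$. By Lemmas 5 and 7, there is a constant $K$ with $|Q''(Y\mathbf 1_{|Y|>K})|\le n^2$ for all $r\ge1$. Apply (2) to $\varphi=K^{-1}Y\mathbf 1_{|Y|\le K}$:
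$$|\mathbb E\varphi(\Phi)-Q\varphi|\ge\frac{|\beta_T|n^2}{2K}-C\varepsilon^{1-\eta}.$$
Small $\varepsilon$ forces $T\ge1/\varepsilon$ to be large. The right side is then at least $c\,\varepsilon^{2/3}$. ∎
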